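\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}
\floatname{algorithm}{Procedure}

\newtheorem{theorem}{Theorem}
\newtheorem{informal}{Informal Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Opt}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\Rev}{\mathrm{Rev}}

\begin{document}
\title{On the Optimal Price Increment for the\\ Combinatorial Clock Auction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The combinatorial clock auction (CCA) is an ascending price auction with package bids. Bousquet, Cai, Hunkenschr\"oder and Vetta proved that if an item with $d$ bids rises in price by $\epsilon d$, then the welfare of the CCA is within a factor $O(\C^2\log n\log^2 m)$ of optimal. Here $n$ is the number of bidders, $m$ is the number of items, and each bidder wants at most $\C$ items.

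We show that adding a constant to the increment removes all dependence on $n$ and $m$. With the increment $\epsilon(d+1)$ the welfare ratio is at most $2\C$, and it never exceeds $4\sqrt m$. With the increment $\epsilon(d+1/\C)$ it is at most $(1+o(1))\,\C$. This is optimal, including the leading constant: when $\C-1$ is a prime power, no deterministic ascending auction with anonymous item prices has a ratio below $\C-1+1/\C$, whatever its increments, stopping rule and allocation rule. Finally, we characterize the good increments. A non-decreasing increment $\epsilon f(d)$ gives a ratio independent of the size of the market if and only if $f(d)=\Theta(d+1)$.
\end{abstract}

\section{Introduction}

Spectrum licences are often worth more together than apart, so a bidder may want a whole package or nothing. The combinatorial clock auction (CCA) of Porter et al.~\cite{PRRS03} was designed for such markets, and its extensions~\cite{ACM06} have been used in many national spectrum sales. The auctioneer announces a price for each item, each bidder names her favourite package, and prices rise. At the end, the auctioneer accepts a collection of compatible bids of maximum revenue, chosen from all the rounds.

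The first welfare guarantee for this auction is due to Bousquet, Cai, Hunkenschr\"oder and Vetta~\cite{BCHV16}. They studied the \emph{welfare ratio}, which is the optimal welfare divided by the welfare of the auction, in the worst case, for truthful bidders and a small price step $\epsilon$. They found that it depends heavily on the price increment. A fixed increment leads to a polynomial ratio. If instead an item with $d$ bids rises by $\epsilon d$, the ratio is $O(\C^2\log n\log^2m)$ for $n$ bidders, $m$ items and packages of at most $\C$ items. More precisely, either the revenue is within this factor of the optimal welfare, or the welfare is within a factor $O(\log n)$ of it. They also showed that their increment loses a factor $\Omega(\log m/\log\log m)$ even with unit-demand bidders.

This leaves the designer with two questions: which increment is best, and how efficient can it make the CCA? Our first result is that the logarithmic losses disappear if $d$ is replaced by $d+1$. The bidding, the stopping rule and the allocation rule stay as they are.

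\begin{informal}
With the increment $\epsilon(d+1)$, either the revenue of the CCA is at least a $\frac1{4\C}$-fraction of the optimal welfare, or its welfare is at least half of the optimum. The welfare ratio is at most $\min\{2\C,\,4\sqrt m\}$.
\end{informal}

In particular, the ratio is at most $2$ for unit-demand bidders, and at most $4\sqrt m$ with no restriction on package size. The bound $2\C$ does not even need exact best responses. It is enough that each bid gives the bidder a $\frac1{2\C}$-fraction of her best possible utility.

A smaller additive constant, and a more careful analysis, remove the factor $2$.

\begin{informal}
With the increment $\epsilon(d+1/\C)$, the welfare ratio of the CCA is at most $\C+O(\C^{2/3}\log^{1/3}\C)$.
\end{informal}

These increments look only at the current demand for one item. One might hope to do better by using the entire history of the auction, or by choosing the winners differently. Only a lower order term can be gained.

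\begin{informal}
If $\C-1$ is a prime power, then every deterministic ascending auction with anonymous item prices has welfare ratio at least $\C-1+1/\C$. Consequently, the best achievable ratio is $(1+o(1))\,\C$ as $\C\to\infty$, and it is $\Theta(\min\{\C,\sqrt m\})$ when the number of items is also given.
\end{informal}

Our last result says that, among increments that depend only on current demand, the shape $d+1$ is forced.

\begin{informal}
For fixed $\C$, a non-decreasing increment $\epsilon f(d)$ gives a welfare ratio bounded independently of $n$ and $m$ if and only if $f(d)=\Theta(d+1)$.
\end{informal}

The paper is organized as follows. Section~\ref{sec:overview} explains the role of the added constant and discusses earlier work. Section~\ref{sec:cca} defines the auction. The upper bounds are proved in Section~\ref{sec:upper}, beginning with the simplest one. The lower bound is in Section~\ref{sec:lower} and the characterization is in Section~\ref{sec:increment}.

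\section{An Overview of Price Increments in the CCA}\label{sec:overview}

We mostly study increments $\epsilon(d+\alpha)$ with $0\le\alpha\le1$, and we call $\alpha$ the \emph{base increment}. The auction of~\cite{BCHV16} is the case $\alpha=0$.

\subsection{Social Welfare}

Two bids can be incompatible for two reasons: they share an item, or they come from the same bidder. When $\alpha=0$, the price of a package records conflicts of the first kind only. A bidder can then make a huge number of cheap bids on different items, and raise many prices while offering little revenue. The base increment records conflicts of the second kind. When $\alpha=1$, the price of a bid, measured in steps of $\epsilon$, is at least the number of earlier bids that are incompatible with it. We deduce that the revenue is essentially at least $\epsilon$ times the total number of bids. The bound $2\C$ follows in a few lines.

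Our finer analysis covers every $\alpha\in[0,1]$. At $\alpha=0$ it gives the ratio $(1+\delta)\,\C+O_\delta(\log m)$ for every $\delta>0$. This should be compared with the lower bound $\Omega(\C\log m/\log\log m)$ stated in~\cite{BCHV16}. The instance given there has a price step as large as its smallest positive value, and it relies on groups of bidders who bid on a package once, simultaneously, at price zero. Our bound shows that the product of the two factors does not persist for small steps when, say, $\C=\log m$.

\subsection{Practical Implications and Limits}

A base increment acts as a slowly rising reserve price, so it also applies to items that nobody currently demands. A designer who prefers to leave those prices alone can postpone the base increments of an item until it next receives a bid. Section~\ref{sec:robust} shows that the ratio is then still at most $2\C$.

As in~\cite{BCHV16}, our guarantees concern straightforward bidding, exact or approximate, and not equilibrium behaviour. Our lower bound is for deterministic auctions. We do not determine the exact optimal ratio for a fixed $\C$, or the optimal constant in front of $\sqrt m$, which lies between $1$ and $4$.

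\subsection{Related Work}

The closest work is~\cite{BCHV16}. From it we take the model, the basic facts of Section~\ref{sec:cca}, the use of a greedy allocation as a proxy for the outcome, and the idea of following utilities over time intervals that double in length. The instances of Section~\ref{sec:increment} adapt two of its examples to general increments. The effects of the increment rule and of strategic behaviour on welfare are also the subject of Dupr\'e la Tour and Vetta~\cite{DV18}; we have not been able to consult that text and so make no detailed comparison. See~\cite{JK19} for equilibria of the two-stage CCA, and~\cite{BCV15} for welfare guarantees in the simultaneous multiround ascending auction. The clock auctions of~\cite{AAA26} belong to a different model, with single-parameter bidders and personalized prices.

Blumrosen and Nisan~\cite{BN10} showed that ascending auctions with anonymous prices must lose a factor of order $\sqrt m$. Their method is to hide valuable packages behind packages that all conflict with one another, and Section~\ref{sec:lower} follows it. Our addition is that the values which can be hidden always form a fractional cover, and this yields the sharp constant. The quantity $\C-1+1/\C$, with the projective plane as extremal example, is familiar from fractional hypergraph matching~\cite{Fur81}. If prices need not ascend, a factor $O(\sqrt m)$ is achievable with demand queries~\cite{BN09}, and a factor $\C$ by linear programming~\cite{PP16}.

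Scanning the bids in reverse order, as we do in Procedure~\ref{alg:greedy}, is the unwinding step of the local ratio method~\cite{BE85}, in the form used for matchings by Paz and Schwartzman~\cite{PS17}. The base increment allows anonymous item prices to serve as the local ratio weights of both the items and the bidders.

\section{The Combinatorial Clock Auction}\label{sec:cca}

There are $n$ bidders and a set $M$ of $m$ items. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$. For a vector $p$ indexed by items we write $p(S)=\sum_{j\in S}p_j$. The bidders have \emph{demand at most $\C$} if
\[
v_i(S)=\max\{v_i(T):T\subseteq S,\ |T|\le\C\}\qquad\text{for all $i$ and $S$.}
\]
Such a bidder always has a favourite set with at most $\C$ items, and she bids only on sets of that size. Unit demand is the case $\C=1$, and $\C=m$ is no restriction. Let $\Opt$ be the optimal welfare, and fix an optimal allocation $(R_1,\dots,R_n)$ with $|R_i|\le\C$.

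A \emph{bid} $e$ consists of a bidder $i_e$, a round $t_e$ and a non-empty set $S_e$. Its price is $P_e=p^{t_e}(S_e)$, where $p^t$ is the price vector in round $t$. Two bids \emph{conflict} if they have the same bidder or their sets intersect. An \emph{increment function} is a non-decreasing function $f:\{0,1,2,\dots\}\to[0,\infty)$ with $f(1)>0$. The auction is given in Procedure~\ref{alg:cca}. It terminates because every bid raises a price by at least $\epsilon f(1)$.

\begin{algorithm}[ht]
\caption{The CCA with increment function $f$ and price step $\epsilon$}\label{alg:cca}
\begin{algorithmic}
\STATE Set $p^0_j=0$ for all $j\in M$.
\FOR{$t=0,1,2,\dots$}
\STATE Each bidder $i$ bids on a set maximizing $v_i(S)-p^t(S)$ if this maximum is positive, with ties broken arbitrarily. Otherwise she drops out.
\IF{the sets bid on in round $t$ are pairwise disjoint}
\STATE Among the bids of rounds $0,\dots,t$, choose a conflict-free collection of maximum total price. In case of ties, choose one that is maximal under inclusion.
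\IF{no chosen bid shares an item with the round $t$ bid of a different bidder}
\STATE Accept the chosen bids, charge their prices, and \textbf{stop}.
\ENDIF
\ENDIF
\STATE Set $p^{t+1}_j=p^t_j+\epsilon f(d^t_j)$, where $d^t_j$ is the number of round $t$ bids containing $j$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

Let $\SW$ and $\Rev$ be the welfare and the revenue of the outcome. The \emph{welfare ratio} on a class of instances is the supremum, over its instances with $\Opt>0$, of $\limsup_{\epsilon\to0}\Opt/\SW$, with ties broken in the worst way. Our main upper bounds hold for every $\epsilon$ and imply
\[
\Opt\le\rho\,(\SW+2\epsilon nm),
\]
which gives a welfare ratio of at most $\rho$. In~\cite{BCHV16} the step is made small by assuming that all values are multiples of a number that is at least $\epsilon n^3m^2$. Under that assumption the inequality gives $\Opt\le\rho\,(1+\frac{2}{n^2m})\,\SW$.

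Let $\hat t$ be the last round. For $t>\hat t$ we put $p^t=p^{\hat t}$ and $d^t=0$. Let $D^t_j=\sum_{s<t}d^s_j$ be the number of bids on item $j$ before round $t$, and let $D_j$ be their number over the whole auction. Bidder $i$ makes $T_i$ bids, in rounds $0,\dots,T_i-1$. Her \emph{utility} in round $t$ is $u^t_i=\max_S\,(v_i(S)-p^t(S))\ge0$. Finally, let $\hat u_i=u_i^{\hat t}$ and $U=\sum_i\hat u_i$.

\begin{fact}\label{fact:utility}
The utility $u_i^t$ is non-increasing in $t$, and equals $\hat u_i$ for $t\ge T_i$. If $i$ bids on $S$ in round $s$, then $u_i^s-u_i^t\le p^t(S)-p^s(S)$ for all $t\ge s$.
\end{fact}
\begin{proof}
Prices never fall. By round $T_i$, either the utility of $i$ is zero or prices have stopped changing. For the last statement, use $u_i^s=v_i(S)-p^s(S)$ and $u_i^t\ge v_i(S)-p^t(S)$.
\end{proof}

\begin{fact}\label{fact:welfare}
$\SW\ge\Rev+U$.
\end{fact}
\begin{proof}
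A bidder with $\hat u_i>0$ bids in round $\hat t$. By the stopping rule, this bid is disjoint from the sets won by the other bidders. So, by maximality, she wins some bid. A bidder $i$ who wins a bid $e$ has value $P_e+u_i^{t_e}\ge P_e+\hat u_i$ for it. Now sum over the winners.
\end{proof}

\section{Social Welfare Guarantees with a Base Increment}\label{sec:upper}

In the proofs of this section we rescale values so that $\epsilon=1$, and we put
\[
G=\Rev+2nm .
\]
For $f(d)=d+\alpha$, prices satisfy $p_j^t=\alpha t+D_j^t$ up to round $\hat t$. Hence
\begin{equation}\label{eq:prices}
p^t_j-p^s_j\le\alpha(t-s)+D^t_j-D^s_j\qquad\text{for all }0\le s\le t .
\end{equation}
We will prove inequalities of the form $\Opt\le U+\rho G$. By Fact~\ref{fact:welfare}, and after restoring the scale, such an inequality gives
\begin{equation}\label{eq:goal}
\Opt\ \le\ \SW+(\rho-1)\,\Rev+2\rho\epsilon nm\ \le\ \rho\,(\SW+2\epsilon nm).
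\end{equation}
So the welfare ratio is at most $\rho$. Moreover, up to a term that vanishes with $\epsilon$, either $\SW\ge\Opt/2$ or $\Rev\ge\Opt/(2\rho)$.

\subsection{The Welfare Ratio for Bounded Demand}

\begin{theorem}\label{thm:2C}
Let $f(d)=d+1$. If the bidders have demand at most $\C$, then \eqref{eq:goal} holds with $\rho=2\C$. Thus the welfare ratio is at most $2\C$.
\end{theorem}

We bound the revenue from below using the allocation built by Procedure~\ref{alg:greedy}. This procedure appears only in the analysis.

\begin{algorithm}[ht]
\caption{Reverse Greedy Allocation}\label{alg:greedy}
\begin{algorithmic}
\STATE \textbf{Input:} a set $F$ of bids made during the auction.
\FOR{each $e\in F$, in non-increasing order of $t_e$}
\STATE Keep $e$ if it conflicts with no bid kept so far.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $F$ be a set of bids and let $\lambda\ge0$. Suppose that each $e\in F$ conflicts with at most $P_e+\lambda|S_e|$ bids of $F$ from rounds before $t_e$. Then $|F|\le\Rev+(\lambda+n)m$.
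\end{lemma}
\begin{proof}
Run Procedure~\ref{alg:greedy}. Charge each kept bid to itself. Charge every other bid of $F$ to a kept bid, from the same or a later round, with which it conflicts. A kept bid $e$ receives at most $P_e+\lambda|S_e|$ charges from earlier rounds and at most $n\le n|S_e|$ from its own round. The kept bids are conflict-free. So their prices sum to at most $\Rev$ and their sizes sum to at most $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2C}]
Consider a bid on $S$ in round $t$. It conflicts with $t$ earlier bids of the same bidder, and with at most $D^t(S)$ other earlier bids. Its price is $t|S|+D^t(S)\ge t+D^t(S)$. So Lemma~\ref{lem:count} applies to the set of all bids, and
\begin{equation}\label{eq:allbids}
\sum_iT_i\le G .
\end{equation}
By Fact~\ref{fact:utility} and \eqref{eq:prices},
\[
v_i(R_i)\le u_i^{T_i}+p^{T_i}(R_i)\le\hat u_i+\C T_i+D(R_i).
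\]
The sets $R_i$ are disjoint and every bid has at most $\C$ items, so $\sum_iD(R_i)\le\C\sum_iT_i$. Therefore
\begin{equation}\label{eq:dual}
\Opt\le U+2\C\sum_iT_i ,
\end{equation}
and \eqref{eq:allbids} completes the proof.
\end{proof}

\subsection{The Welfare Ratio for Unrestricted Demand}

The same auction has a guarantee that does not involve $\C$.

\begin{theorem}\label{thm:sqrt}
Let $f(d)=d+1$. For arbitrary valuations, \eqref{eq:goal} holds with $\rho=4\sqrt m$. Thus the welfare ratio is at most $4\sqrt m$.
\end{theorem}

The base increments on a large set $R_i$ may be too big by the time bidder $i$ drops out. So we compare with the optimum earlier, around round $G/\sqrt m$. This requires a bound on the utility that is still to be lost at that time. We obtain it from the fact that there are at most $G$ bids, each of price at most $G$.

\begin{proof}
Define
\[
X=\sum_et_e|S_e|\qquad\text{and}\qquad Y=\sum_eD^{t_e+1}(S_e)=\sum_j\sum_{s\le t}d_j^sd_j^t .
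\]
A single bid is a feasible allocation, so $P_e\le\Rev$. Hence each bid contributes at most $P_e+nm\le G$ to $X+Y$. Inequality \eqref{eq:allbids} did not use the bound on demand, so $X+Y\le G^2$. Since $\sum_jD_j^2\le2Y$, the Cauchy--Schwarz inequality gives $D(M)\le\sqrt{2m}\,G$.

Let $a_t=\sum_i(u_i^t-\hat u_i)$. This is non-negative, and zero for large $t$. By Fact~\ref{fact:utility}, only those who bid in round $t$ contribute to $a_t-a_{2t}$. With \eqref{eq:prices}, the same fact gives
\[
a_t-a_{2t}\le\sum_{e:\,t_e=t}\Big(t|S_e|+\sum_{j\in S_e}\sum_{s\ge t}d_j^s\Big).
\]
Sum over all $t\ge0$. The terms of even index cancel on the left, and we obtain
\[
\sum_{t\text{ odd}}a_t\le X+Y\le G^2 .
\]
For every $t$ we have $\Opt\le\sum_iu_i^t+p^t(M)\le U+a_t+mt+\sqrt{2m}\,G$. Averaging over $t=1,3,\dots,2k-1$ gives
\[
\Opt\le U+\frac{G^2}{k}+mk+\sqrt{2m}\,G .
\]
Let $\kappa=G/\sqrt m\ge1$ and $k=\lceil\kappa\rceil\in[\kappa,2\kappa]$. Then $G^2/k+mk=(\kappa/k+k/\kappa)\sqrt m\,G\le\frac52\sqrt m\,G$. The theorem follows because $\frac52+\sqrt2<4$.
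\end{proof}

\subsection{The Optimal Leading Constant}

Half of the factor $2\C$ in \eqref{eq:dual} comes from the base increment, so we now reduce it. If every bid had exactly $\C$ items, then $\alpha=1/\C$ would suffice for \eqref{eq:allbids}, and the proof of Theorem~\ref{thm:2C} would give the ratio $\C+1$. The work lies in handling bids on smaller sets.

\begin{theorem}\label{thm:sharp}
Let $f(d)=d+\alpha$ with $0\le\alpha\le1$, and let the bidders have demand at most $\C$. Put $\Lambda=\min\{1/\alpha,\,m+1\}$, where $1/0=\infty$, and $L=1+\ln\Lambda$. For every integer $K\ge2$, \eqref{eq:goal} holds with
\[
\rho=\C+2\alpha K\C+2\sqrt{K\C L}+\frac{16\,\C}{K}+16L .
\]
Thus, for $\alpha\le1/\C$, the welfare ratio is at most $\C+O(\C^{2/3}L^{1/3}+L)$. For $\alpha=1/\C$ and $\C\ge2$, it is at most $\C+O(\C^{2/3}\log^{1/3}\C)$, for all $n$ and $m$.
\end{theorem}

Here is the idea. We mark those bids whose price is high enough for the Counting Lemma. Their effect on prices gives the main term $\C G$. The other bids may be numerous, but they are spread thinly over the items. We examine bidder $i$ in a round that is $2K$ times her number of marked bids. At that time, unmarked bids have added little to the price of $R_i$. From then on, most of her own bids are unmarked. Since such bids are spread thinly, a large total loss of utility would require more price increases than the auction contains.

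Formally, we mark bids round by round. Let $y_i^t$ be the number of marked bids of bidder $i$ before round $t$, and let $y_i$ be their total number. Let $z_j^t$ and $x_j^t$ be the numbers of marked and unmarked bids, respectively, on item $j$ before round $t$. So $D^t=z^t+x^t$. A bid of $i$ on $S$ in round $t$ is \emph{marked} if
\[
\alpha t|S|+x^t(S)+n|S|\ge y_i^t .
\]
Such a bid $e$ conflicts with at most $y_i^t+z^t(S)\le P_e+n|S|$ earlier marked bids. So Lemma~\ref{lem:count}, with $\lambda=n$, gives
\begin{equation}\label{eq:marked}
\sum_iy_i\le G .
\end{equation}
Since $x_j^{t+1}\le x_j^t+n$, an unmarked bid of $i$ on $S$ in round $t$ satisfies
\begin{equation}\label{eq:unmarked}
\alpha t|S|+x^{t+1}(S)\le y_i^t\le\min\{t,y_i\}.
\end{equation}
All bids of round $0$ are marked, so we may define
\[
A=\alpha\sum_{e\text{ unmarked}}|S_e|\qquad\text{and}\qquad E_j=\sum_{e\text{ unmarked},\ j\in S_e}\frac{x_j^{t_e+1}}{t_e}.
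\]
The next lemma makes precise the sense in which unmarked bids are thinly spread.

\begin{lemma}\label{lem:thin}
We have $A+\sum_jE_j\le LG$. Moreover, $x_j^\tau\le\sqrt{2\tau E_j}$ for every item $j$ and round $\tau$.
\end{lemma}
\begin{proof}
Apply \eqref{eq:unmarked} to the last unmarked bid of $i$ that contains a given item. It shows that she has at most $y_i$ unmarked bids containing that item. Hence $T_i\le(m+1)y_i$. By \eqref{eq:unmarked}, an unmarked bid of $i$ in round $t$ also has $\alpha t\le y_i$. So all her unmarked bids lie in rounds $1\le t\le\Lambda y_i$. Divide \eqref{eq:unmarked} by $t$ and sum over the unmarked bids:
\[
A+\sum_jE_j\le\sum_i\ \sum_{1\le t\le\Lambda y_i}\min\Big\{1,\frac{y_i}t\Big\}\le\sum_iy_i\,(1+\ln\Lambda)\le LG .
\]
For the second statement we may assume $\tau\ge1$. List the unmarked bids on $j$ before round $\tau$ in order of their rounds. The $k$-th of them contributes at least $k/\tau$ to $E_j$. So $E_j\ge(x_j^\tau)^2/(2\tau)$.
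\end{proof}

Put $\tau_i=2Ky_i$. We first bound prices, and then utilities, in these rounds.

\begin{lemma}\label{lem:price}
$\sum_ip^{\tau_i}(R_i)\le\big(\C+2\alpha K\C+2\sqrt{K\C L}\big)\,G$.
\end{lemma}
\begin{proof}
By \eqref{eq:prices}, $p^{\tau_i}(R_i)\le z^{\tau_i}(R_i)+\alpha\C\tau_i+x^{\tau_i}(R_i)$. The sets $R_i$ are disjoint. So, by \eqref{eq:marked}, the first terms sum to at most $\C G$ and the second terms to at most $2\alpha K\C G$. For the third terms, Lemma~\ref{lem:thin} and the Cauchy--Schwarz inequality give
\[
\sum_i\sum_{j\in R_i}x_j^{\tau_i}\le\Big(\sum_i2\tau_i|R_i|\Big)^{1/2}\Big(\sum_jE_j\Big)^{1/2}\le\sqrt{4K\C G\cdot LG}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:loss}
$\sum_i(u_i^{\tau_i}-\hat u_i)\le16\,(\C/K+L)\,G$.
\end{lemma}
\begin{proof}
Call an unmarked bid $e$ of bidder $i$ \emph{late} if $t_e\ge Ky_i$. For such a bid, let $\Delta_e=p^{4t_e}(S_e)-p^{t_e}(S_e)$. We first show that
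\begin{equation}\label{eq:late}
\sum_i(u_i^{\tau_i}-\hat u_i)\le4\sum_{e\text{ late}}\frac{\Delta_e}{t_e}.
\end{equation}
A bidder with $y_i=0$ never bids and contributes nothing. So let $y_i\ge1$, and let $\tau=2^k\tau_i$ for an integer $k\ge0$. Suppose that $u_i^\tau>u_i^{2\tau}$. Then $\tau<T_i$, so $i$ bids in each of the $\tau/2$ rounds of $[\tau/2,\tau)$. At most $y_i\le\tau/4$ of these bids are marked, so at least $\tau/4$ are late. Each such late bid $e$ has $t_e\le\tau$ and $4t_e\ge2\tau$, so Fact~\ref{fact:utility} gives
\[
u_i^\tau-u_i^{2\tau}\le u_i^{t_e}-u_i^{4t_e}\le\Delta_e .
\]
Averaging, we get $u_i^\tau-u_i^{2\tau}\le4\sum_e\Delta_e/t_e$, where the sum is over the late bids of $i$ in $[\tau/2,\tau)$. This also holds trivially if $u_i^\tau=u_i^{2\tau}$. The intervals for different $k$ are disjoint, so summing over $k$ and $i$ proves \eqref{eq:late}.

Next we charge each $\Delta_e$ to the bids that caused it. Let $w_j(t)$ be the sum of $1/t_e$ over the late bids $e$ with $j\in S_e$ and $t/4<t_e\le t$. By \eqref{eq:prices}, $\Delta_e\le3\alpha t_e|S_e|+\sum_{j\in S_e}\sum_{t_e\le t<4t_e}d_j^t$. Exchanging the order of summation gives
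\begin{equation}\label{eq:exchange}
\sum_{e\text{ late}}\frac{\Delta_e}{t_e}\le3A+\sum_{g}\sum_{j\in S_g}w_j(t_g),
\end{equation}
where $g$ ranges over all bids.

Suppose that $w_j(t)>0$. Take the last bid counted in $w_j(t)$, say a bid of $i$ in round $s\le t$. The number of bids counted is at most $x_j^{s+1}$. This is at most $x_j^{t+1}$, and by \eqref{eq:unmarked} it is also at most $y_i\le s/K\le t/K$. Each bid counted has weight less than $4/t$. Hence
\[
w_j(t)\le\frac4K\qquad\text{and}\qquad w_j(t)\le\frac{4x_j^{t+1}}t .
\]
Use the first bound when $g$ is marked, and the second when $g$ is unmarked. By \eqref{eq:marked} and Lemma~\ref{lem:thin}, the right side of \eqref{eq:exchange} is at most
\[
3A+\frac{4\C G}K+4\sum_jE_j\le4\Big(\frac\C K+L\Big)G .
\]
Together with \eqref{eq:late}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Sum the inequalities $v_i(R_i)\le u_i^{\tau_i}+p^{\tau_i}(R_i)$ and apply Lemmas~\ref{lem:price} and~\ref{lem:loss}. This gives $\Opt\le U+\rho G$. For $\alpha\le1/\C$, take $K=\max\{2,\lceil(\C/L)^{1/3}\rceil\}$. Then $\rho-\C$ is $O(\C^{2/3}L^{1/3})$ if $\C\ge L$, and $O(L)$ otherwise. For $\alpha=1/\C$ we have $L\le1+\ln\C$.
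\end{proof}

\subsection{Approximate Bids and Postponed Increments}\label{sec:robust}

The proof of Theorem~\ref{thm:2C} uses very little about how bidders choose their sets. For $0<\gamma\le1$, call a bidder \emph{$\gamma$-truthful} if she drops out when $u_i^t=0$, and otherwise bids on some set of at most $\C$ items that gives her utility at least $\gamma u_i^t$.

\begin{corollary}\label{cor:approx}
Let $f(d)=d+1$. If the bidders have demand at most $\C$ and are $\gamma$-truthful, then the welfare ratio is at most $\max\{2\C,1/\gamma\}$.
\end{corollary}
\begin{proof}
Inequality \eqref{eq:allbids} holds for arbitrary bids. Inequality \eqref{eq:dual} needs only that bids have at most $\C$ items and that nobody drops out with positive utility. So $\Opt\le U+2\C G$. The proof of Fact~\ref{fact:welfare} now gives $\SW\ge\Rev+\gamma U$.
\end{proof}

Next, let $\ell_j^t$ be the number of consecutive rounds immediately before $t$ in which item $j$ received no bid. Under the \emph{postponed rule}, the price of $j$ is unchanged if $d_j^t=0$, and rises by $\epsilon(d_j^t+1+\ell_j^t)$ otherwise.

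\begin{corollary}\label{cor:lazy}
If the bidders have demand at most $\C$, then the CCA with the postponed rule has welfare ratio at most $2\C$.
\end{corollary}
\begin{proof}
By induction, $p_j^t=t+D_j^t-\ell_j^t$ for $t\le\hat t$. In particular $p_j^t\le t+D_j^t$, so \eqref{eq:dual} still holds. For each bid $e$, pick an item $j\in S_e$ and put $\ell_e=\ell_j^{t_e}$. No item has been idle for more than $t_e$ rounds, so $P_e+\ell_e\ge t_e+D^{t_e}(S_e)$.

The idle periods that precede the bids of bidder $i$ on a fixed item are disjoint subsets of $[0,T_i)$. So the numbers $\ell_e$ of her bids sum to at most $mT_i$. Fix $\delta\in(0,1)$. Then all but a $\delta$-fraction of the bids have $\ell_e\le m/\delta$. Lemma~\ref{lem:count}, applied to these bids with $\lambda=m/\delta$, gives $(1-\delta)\sum_iT_i\le\Rev+(m/\delta+n)m$. In the original scale, we conclude that
\[
\Opt\le\frac{2\C}{1-\delta}\Big(\SW+\epsilon\,(m/\delta+n)\,m\Big).
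\]
Let $\epsilon\to0$ and then $\delta\to0$.
\end{proof}

\section{A Lower Bound for Every Ascending Auction}\label{sec:lower}

An \emph{ascending auction} posts item prices that are the same for all bidders, start at zero and never decrease. In each round it collects one bid from each bidder who has not dropped out, as in Procedure~\ref{alg:cca}. The next prices, the decision to stop and the final allocation are arbitrary deterministic functions of the bids so far. We require only that the auction terminates. It may even allocate sets that nobody bid on.

\begin{theorem}\label{thm:lower}
Let $q$ be a prime power, $\C=q+1$, $m\ge q^2+q+1$ and $n=2m$. For every ascending auction and every positive integer $V$, there is an instance with demand at most $\C$ and values in $\{0,1,\dots,V\}$ on which a truthful run has
\[
\SW\le V\qquad\text{and}\qquad\Opt\ge\Big(\C-1+\frac1\C\Big)V-m .
\]
Thus the welfare ratio is at least $\C-1+1/\C$.
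\end{theorem}

We run the auction on bidders of whom only one can be satisfied. We then ask how much a bidder could value a single item without ever bidding on it alone. Because prices ascend, these hidden values must have a large sum.

\begin{proof}
Identify $q^2+q+1$ of the items with the points of a projective plane of order $q$. There are $q^2+q+1$ lines. Each line has $q+1$ points, each point lies on $q+1$ lines, and any two lines meet. Let $v(S)=V$ if $S$ contains a line, and $v(S)=0$ otherwise.

Run the auction with all bidders having valuation $v$ and bidding on a cheapest line while its price is below $V$. Let $p^0,\dots,p^{\hat t}$ be the prices, and let $u^t$ be the common utility in round $t$. Since any two lines meet, the welfare is at most $V$. For each point $j$ define
\[
h_j=\min_{0\le t\le\hat t}\,(u^t+p_j^t),
\]
and let $t_j$ be a round that attains the minimum. Taking $t=0$ shows that $h_j\le V$.

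\begin{claim}\label{clm:cover}
Every line $H$ satisfies $h(H)\ge V$.
\end{claim}
\begin{proof}
Choose $k\in H$ with $t_k$ smallest. For every other $j\in H$ we have $h_j\ge p_j^{t_j}\ge p_j^{t_k}$. Hence $h(H)\ge u^{t_k}+p^{t_k}(H)\ge v(H)=V$.
\end{proof}

Summing Claim~\ref{clm:cover} over all lines gives
\[
\sum_jh_j\ge\frac{q^2+q+1}{q+1}\,V=\Big(\C-1+\frac1\C\Big)V .
\]
At least $m$ bidders receive nothing in this run. Assign a different one of them to each point $j$. Change her valuation to $\max\{v(S),\lfloor h_j\rfloor\}$ on the sets $S$ that contain $j$, and leave it unchanged on the other sets. Lines are still worth $V$ to her, and $\lfloor h_j\rfloor-p_j^t\le u^t$ in every round. So her utility is still $u^t$, and all her bids, as well as her decision to drop out, remain truthful.

The same run is therefore a truthful run on the new instance. It ends with the same allocation, of welfare at most $V$. Giving each point to its assigned bidder yields welfare at least $\sum_jh_j-m$.

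For a fixed $V$ there are finitely many such instances. So if the auction depends on a step $\epsilon$, one instance works for arbitrarily small $\epsilon$. Letting $V\to\infty$ gives the bound on the ratio.
\end{proof}

\begin{corollary}\label{cor:optimal}
Let $\rho^*(\C,m)$ be the infimum of the welfare ratios of ascending auctions, for $m$ items and any number of bidders of demand at most $\C$. Then $\rho^*(\C,m)=\Theta(\min\{\C,\sqrt m\})$. Moreover, $\rho^*(\C,m)=(1+o(1))\,\C$ as $\C\to\infty$, uniformly over $m\ge\C^2$. The CCA attains the first bound with $f(d)=d+1$, and the second with $f(d)=d+1/\C$.
\end{corollary}
\begin{proof}
The upper bounds are Theorems~\ref{thm:2C}, \ref{thm:sqrt} and~\ref{thm:sharp}. For the lower bounds, let $\mu=\min\{\C,\sqrt m\}$. If $\mu<3$, use $\rho^*\ge1$. Otherwise, let $q$ be the largest prime with $q+1\le\mu$. Then $q^2+q+1\le m$, so Theorem~\ref{thm:lower} gives $\rho^*\ge q$. By the prime number theorem, $q=(1-o(1))\mu$.
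\end{proof}

\section{The Importance of the Shape of the Increment}\label{sec:increment}

We finish by showing that both terms of $d+1$ are needed, and that faster growth in $d$ is also harmful.

\begin{theorem}\label{thm:shape}
Let $f$ be an increment function. If there are constants $0<a\le b$ such that $a(d+1)\le f(d)\le b(d+1)$ for all $d\ge0$, then the welfare ratio for demand at most $\C$ is at most $2\C b/a$. If there are no such constants, then the welfare ratio is unbounded, even for unit-demand bidders.
\end{theorem}

We need two families of instances. In the first, prices respond too weakly to demand, and all bidders stay on one popular item.

\begin{lemma}\label{lem:slow}
If $f(0)>0$ and $\inf_df(d)/(d+1)=0$, then the welfare ratio for unit-demand bidders is unbounded.
\end{lemma}
\begin{proof}
Take $n\ge2$ bidders and items $0,1,\dots,n$. Bidder $i$ has value $2f(n)$ for item $0$, value $f(0)$ for item $i$, and no value for other items. Suppose that everybody has bid on item $0$ before round $t$. Then her two utilities in round $t$ are $f(n)(2-\epsilon t)$ and $f(0)(1-\epsilon t)$. So everybody bids on item $0$ while $\epsilon t<2$, and then they all drop out together. Hence $\SW=2f(n)$, whereas $\Opt\ge nf(0)$. By hypothesis, $f(n)/n$ can be made arbitrarily small.
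\end{proof}

In the second family, a few bidders raise the prices of all the valuable items before the base increment has had any significant effect.

\begin{lemma}\label{lem:fast}
If $f(0)=0$ or $\sup_df(d)/(d+1)=\infty$, then the welfare ratio for unit-demand bidders is unbounded.
\end{lemma}
\begin{proof}
Fix an integer $r\ge2$ and put $B=r+4$. There are $k$ \emph{strong} bidders, $n_0=3kBr$ \emph{ordinary} bidders and two \emph{rivals}. Each ordinary bidder has her own items, arranged in levels $0,\dots,r$. She has $m_\ell\ge1$ items of level $\ell$, and values each of them at $\ell+4$. Each strong bidder values every item of level $\ell$ at $B\ell$. The rivals value each of $m^*$ further items at $B+1$. All other values are zero. Ties are broken by a fixed order of the items. So the strong bidders always bid together, and so do the rivals.

Write $\sigma_\ell=m_\ell+\dots+m_r$. We choose $k$ and the $m_\ell$ so that
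\begin{equation}\label{eq:levels}
\frac{2n_0Br\,\sigma_\ell}{f(k)}\Big(f(0)+\frac{f(1)}{m_{\ell-1}}\Big)\le1\qquad\text{for }1\le\ell\le r .
\end{equation}
If $f(0)=0$, take $k=m_r=1$ and choose $m_{r-1},\dots,m_0$ large enough in turn. Otherwise $f(k)/k$ is unbounded. In that case take every $m_\ell=1$, and choose $k\ge1$ with $f(k)\ge6kB^2r^3(f(0)+f(1))$. Finally, take $m^*\ge2B\sigma_0f(2)/f(1)$. Let $\epsilon$ be any step with $\epsilon f(n)<1$, where $n=k+n_0+2$.

\begin{claim}\label{clm:cheap}
Every bid of an ordinary bidder on an item of level $\ell\ge1$ has price at most $2$.
\end{claim}
\begin{proof}
Suppose that she bids on such an item $j$ in round $t$. Then $p_j^t<B$. So in every round up to $t$, item $j$ offers the strong bidders a utility above $B(\ell-1)$. In all these rounds they therefore bid on items of level at least $\ell$. There are $n_0\sigma_\ell$ such items. The strong bidders bid only at prices below $Br$, and each time they raise the price by at least $\epsilon f(k)$. So they spend at most $2Br/(\epsilon f(k))$ rounds on each item, and $\epsilon t\le2n_0Br\sigma_\ell/f(k)$.

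Up to round $t$, the ordinary bidder's items of level $\ell-1$ receive bids only from her. Their average price is thus at most $\epsilon t\,(f(0)+f(1)/m_{\ell-1})$, which is at most $1$ by \eqref{eq:levels}. They are worth only $1$ less to her than $j$ is. Hence $p_j^t\le2$.
\end{proof}

\begin{claim}\label{clm:alive}
The auction does not stop in a round in which an ordinary bidder bids.
\end{claim}
\begin{proof}
Suppose that she bids in round $t$. Every price is at least $\epsilon tf(0)$, so $\epsilon tf(0)<B$. She bids at most $2B/(\epsilon f(1))$ times on each of her $\sigma_0$ items, so $\epsilon t\le2B\sigma_0/f(1)$. The average price of the rivals' items is therefore at most $\epsilon t\,(f(0)+f(2)/m^*)<B+1$. So the two rivals bid in round $t$, on the same item.
\end{proof}

By Claim~\ref{clm:alive}, every ordinary bidder eventually drops out. At her last bid her utility is at most $\epsilon f(n)<1$, so the price of that bid exceeds $3$. By Claim~\ref{clm:cheap}, it is a bid on level $0$, where nobody else bids. If she won an item of a higher level, replacing that bid by her last one would increase the revenue. So she obtains value at most $4$, and
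\[
\SW\le4n_0+kBr+2(B+1)\le5n_0 .
\]
Giving each ordinary bidder an item of level $r$ shows that $\Opt\ge n_0B$. The ratio is at least $(r+4)/5$, and $r$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shape}]
Suppose that $a$ and $b$ exist, and rescale values so that $a\epsilon=1$. Then
\[
t+D_j^t\le p_j^t\le\frac ba\,(t+D_j^t)\qquad\text{for }t\le\hat t .
\]
As in the proof of Theorem~\ref{thm:2C}, the lower bound gives \eqref{eq:allbids}, and the upper bound gives \eqref{eq:dual} with $2\C b/a$ in place of $2\C$. So the welfare ratio is at most $2\C b/a$.

If $a$ and $b$ do not exist, then $f(d)/(d+1)$ has infimum zero or is unbounded. Lemmas~\ref{lem:slow} and~\ref{lem:fast} together cover these cases.
\end{proof}

\end{document}
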